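# Simulation of Turing machines without fine-tuning: open sets of universal maps, polynomial ODEs and tanh networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Turing machine is simulated by a smooth map of a compact cube, and also by every map close to it in the $C^k$ norm, for an absolute constant $k$. The perturbation is arbitrary, and its permitted size does not depend on the time or the space used by the computation.

In particular, finite recurrent networks with activation $\tanh$ are Turing universal for a non-empty open set of weights, and so with positive probability when the weights are random. A similar statement holds for polynomial differential equations with bounded trajectories. This contradicts Moore's conjecture that universal computation in finite dimension cannot be stable under perturbations, when stability means that the computation is preserved.

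The proof constructs a system that measures its own systematic errors, cancels them, and runs a more accurate copy of itself at a smaller scale.

## 1 Introduction

Dynamical systems on a bounded domain can simulate Turing machines [Moo90, KCG94, SS95]. The tape is stored in the digits of a real number and moved by multiplications and divisions. The constants of the system therefore have to be exact.

The difficulty is already visible when only analytic functions are available. Blanc and Bournez [BB23] simulate Turing machines by discrete ordinary differential equations (ODEs) built from $\tanh$. They control the errors by supplying a bound on time or space as an argument. They recall as a long-standing open problem whether one finite $\tanh$ network can carry out an unbounded computation. An argument with exponential slowdown was proposed in [KS96], but they report that the existing proofs are not fully accepted.

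Behind this lies a broader question: does unbounded computation in a bounded domain require infinitely precise hardware? Moore [Moo98] conjectured that no finite-dimensional system capable of universal computation is stable under perturbations or generic. Results about noise support this. If an independent error is allowed at every step, a compact system reduces to a finite automaton [MO98], and reachability is decidable for systems insensitive to small noise [AB01, BGH13, BB24].

**Remark.** A wrong weight is not noise. It replaces the intended map by another smooth map, which makes the same error whenever it returns to the same place. Our proof exploits this difference.

We observe an orbit through three thresholds. A point $x$ *shows* the letter $0$, $1$ or $\#$ if, respectively, $x_1>5$, $x_2>5$ or $x_3>5$. The *trace* of a sequence of points is the list of letters shown, with consecutive equal letters merged. The sequence *prints* the finite or infinite word $b_1b_2\cdots$ if its trace is $b_1\#b_2\#\cdots$. Our Turing machines have a write-only binary output tape and may run forever.

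**Theorem 1.1 (Maps).** *There are integers $m,k$ with the following property. For every Turing machine $\mathcal T$, there are a cube $X\subset\mathbb R^m$, a computable $C^\infty$ map $F:X\to\operatorname{int}X$, a constant $c_{\mathcal T}$, and a polynomial-time encoding $\omega\mapsto x_\omega$ of inputs by dyadic points, such that whenever*
$$\|\tilde F-F\|_{C^k}\le 2^{-c_{\mathcal T}(|\omega|+1)}\qquad\text{and}\qquad |x-x_\omega|\le 2^{-c_{\mathcal T}(|\omega|+1)},$$
*the orbit of $x$ under $\tilde F$ prints the entire output of $\mathcal T$ on $\omega$.*

*What $\mathcal T$ outputs within time $T$ and space $S>|\omega|$ is printed within $(T2^S)^{c_{\mathcal T}}$ iterations.*

The tolerance depends only on the length of the input. For the initial point, this dependence is unavoidable, as $2^{|\omega|}$ disjoint balls must fit in $X$.

Universality needs no input. Consider a machine that runs all machines in parallel and outputs $10^i1$ when the $i$-th one halts. One open set of maps and initial points then enumerates the halting problem. This is the sense in which the following systems are universal.

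**Theorem 1.2 (tanh networks).** *For every computable binary sequence, there are an integer $d$, a matrix $\mathbf C\in\mathbb R^{3\times d}$ and a non-empty open set of triples $(\mathbf W,\mathbf b,\mathbf h_0)\in\mathbb R^{d\times d}\times\mathbb R^d\times\mathbb R^d$ for which the network*
$$\mathbf h_{t+1}=\tanh(\mathbf W\mathbf h_t+\mathbf b)$$
*has a readout $(\mathbf C\mathbf h_t)_{t\ge0}$ that prints the sequence.*

All weights and biases vary independently. Hence a network of this size with Gaussian weights, biases and initial state is universal with positive probability. Rational weights also suffice.

**Theorem 1.3 (ODEs).** *For every computable binary sequence, there are a compact region of $\mathbb R^{2m+2}$, a section in it, an open set of initial points on the section, and a non-empty $C^k$-open set of vector fields on the region, such that every resulting trajectory stays in the region and its crossings of the section print the sequence. This set contains polynomial vector fields.*

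**Corollary 1.4.** *For rational polynomial self-maps of $X$, it is undecidable whether the orbit of a rational point enters $\{x_2>5\}$. This remains true when the instance includes a rational $\varepsilon>0$, with the promise that perturbations of size $\varepsilon$ of the point, and of the map in $C^k$, do not change the answer.*

**Remark.** The simulation is polynomial for logarithmic space, but exponential in general. The constants $m$ and $k$ are large. We do not claim that nearby systems are topologically conjugate.

The proof constructs a map $F$ such that every perturbation of size $\varepsilon$ contains, at a smaller scale, a perturbation of $F$ of size much less than $\varepsilon$. The orbit performs part of the computation and hands the tape to this copy, which does the same.

The main difficulty is that the correcting mechanism is perturbed too. We solve it with a routine that calls itself. The inner call repeats the errors of the outer one, so that they can be sampled and subtracted.

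**More on related works.** Robust analytic simulations are known on unbounded domains [GCB08]. On compact domains, there are universal polynomial vector fields [CMP22], and universal diffeomorphisms that tolerate errors in the initial point [CR24]. Neither construction allows the dynamics to be perturbed. Quantitative forms of robustness to noise are studied in [BB24, Bla26].

Rojas and Yampolsky [RY26] ask how large the set of universal systems in a family can be, and show that it has measure zero in the logistic family. Our notion of observation is close to theirs, except that we discard silent steps and repetitions.

Several ingredients have earlier sources.

- Self-simulation comes from [Gác01, DRS12].
- Recursive cancellation of systematic errors is known in quantum control [BHC04, KLV10]. There, an external controller supplies the sequence of gates.
- Lemma 3.2 follows Andersén and Lempert [AL92].
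- Lemma 3.3 is a cohomological rigidity statement in the spirit of Weil [Wei64].
- Lemma 5.2 uses the method of Ben-Or and Cleve [BC92].

**Organisation of the article.** Section 2 introduces programs and their perturbations. Section 3 collects lemmas about particular functions. Section 4 contains the main technical result, the cancellation of errors. Section 5 makes a program simulate itself. Section 6 proves the statements above.

## 2 Some concepts related to perturbed programs

Let $q$ be a large absolute constant, fixed in Section 6, and let $n$ be a large integer. Put
$$k=8q^2,\quad m=3k,\qquad \delta=2^{-n},\quad \rho=\delta^2,\quad \alpha=\delta^{4q},\quad \beta=\alpha\delta,\quad G=\alpha^{-8}.$$
Note that $\delta^k=\alpha^{2q}$. Addresses will be multiples of $\delta$, errors will be sampled at scale $\rho$ and amplified by $G$, and data will have size at most $\alpha$.

We write $A\lesssim B$ for $A\le n^{O(1)}B$, where the implied constants may depend on $q$ and $\mathcal T$. The letter $c$ denotes *absolute* constants, which depend on none of $q,n,\mathcal T$. Dyadic constants have $O(n^2)$ bits. The basis vectors of $\mathbb R^m$ are $\partial_1,\dots,\partial_m$.

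**Definition 2.1 (Gates).** Let $\mu=\log(1+\rho)/\rho$. The *gates* are the following diffeomorphisms of $\mathbb R^m$:

- the identity, the flip $J_i:x_i\leftarrow-x_i$, and the scalings $D_i^{\pm1}:x_i\leftarrow2^{\pm1}x_i$;
- the shears $x_i\leftarrow x_i+sx^a$;
- the overshears $x_i\leftarrow x_i\exp(\mu sx^a)$.

Here $s\in[-1,1]$ is dyadic, and $x^a$ is a monomial of degree at most $q+1$ not containing $x_i$.

For distinct indices, $T_i^s$, $S_{ij}^s$ and $Q_{ijl}^s$ are the shears with monomials $1$, $x_j$ and $x_jx_l$. The overshear with monomial $x_j$ is $N_{ij}^s$. The overshear $x_i\leftarrow(1+\rho)x_i$ is $L_i$. A map or vector field *involves* the coordinates that it changes or on which the change depends.

**Definition 2.2 (Programs).** A *program* is a finite directed graph in which each edge $e$ carries a gate $g_e$ and a closed box $B_e$. Boxes leaving the same vertex are disjoint. From a vertex, a point $x\in B_e$ moves along $e$ and becomes $g_e(x)$. We use two kinds.

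- In a *large* program, a vertex either has one outgoing edge, with box $[-1,1]^m$, or *reads* a coordinate $x_o$. In the second case its edges carry the identity. Their boxes are slabs $|x_o-a|\le\tau$ of $[-1,1]^m$, with a common half-width $\tau$ and dyadic centres at least $4\tau$ apart.
- In a *small* program, a vertex either has one outgoing edge, with box $[-\alpha,\alpha]^m$ and a gate among $\mathrm{id},J,D^{\pm1},T^{\pm\beta},S^{\pm1},Q^{\pm1},N^{\pm1}$, or has two *test edges*. These carry the identity. Their boxes are the slabs $|x_p\mp\beta|\le\alpha\beta$ of $[-\alpha,\alpha]^m$, with $p\in\{m-2,m-1\}$.

To cover neural networks, we allow additional, strongly contracted variables $w$. They range over the closed unit ball $\mathbb B$ of a Euclidean space. No constant will depend on its dimension.

**Definition 2.3 (Realisations).** A *realisation of size $\varepsilon$* of a program is a family of $C^k$ maps
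$$R_e(x,w)=\big(g_e(x)+E_e(x,w),\ H_e(x,w)\big),\qquad (x,w)\in B_e\times\mathbb B,$$
such that $E_e$, $H_e$ and their derivatives up to order $k$ have norm at most $\varepsilon$. Derivatives are taken after rescaling $B_e$ to $[-1,1]^m$. The values are not rescaled.

A realisation $R$ *simulates* a realisation $R'$ of another program if there are maps $\Psi_v$ and paths $\pi_e$ such that, for every edge $e:v\to v'$ of the latter and every $(y,w)\in B_e\times\mathbb B$, the $R$-orbit of $\Psi_v(y,w)$ follows $\pi_e$ and ends at $\Psi_{v'}(R'_e(y,w))$.

Consider a path $\pi=e_1\cdots e_L$. Let $g_j$ be the composition of its first $j$ gates, and $g=g_L$. Its *first-order error* is the vector field
$$Z_\pi(x)=\sum_{j=1}^L Dg_j(x)^{-1}E_{e_j}(g_{j-1}(x),0).$$
It is linear in $E$. With the notation $g^*Z=(Dg)^{-1}\,Z\circ g$, we have $Z_{\pi\pi'}=Z_\pi+g^*Z_{\pi'}$.

**Lemma 2.4.** *Let $B$ be a box with $g_{j-1}(B)\subset\operatorname{int}B_{e_j}$ for all $j$. For small $\varepsilon$, every orbit from $B\times\mathbb B$ follows $\pi$ and ends at $g+Dg\,Z_\pi+O(\varepsilon^2)$, where the first summand of $Z_\pi$ is evaluated at the initial $w$.*

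*Suppose a derivative of $Dg\,Z_\pi$ of order at most $k$ is bounded by expanding each summand and replacing each derivative of $E$ by its supremum. Up to $O(\varepsilon^2)$, the same bound holds for that derivative of the true error.*

*Proof.* By induction, after $j\ge1$ steps the state differs from $(g_j,0)$ by $O(\varepsilon)$ in $C^k$. Expand by the chain rule. Terms with two small factors are $O(\varepsilon^2)$. The others are those of the statement, with the derivatives of $E$ evaluated at points displaced by $O(\varepsilon)$. At order zero, this displacement costs $O(\varepsilon^2)$. ∎

We always choose $\varepsilon$ after $n$, so the constants in $O(\varepsilon^2)$ are harmless.

## 3 Some results about various functions

The first lemma is standard.

**Lemma 3.1 (Interpolation).** *Let $f$ have derivatives of order $k$ bounded by $A$. All integers below are $\lesssim1$.*

1. *Let $\lambda_b$ be the Lagrange polynomials of $k$ consecutive integers $b$. Then $|\lambda_b(a)|\lesssim1$, and $|f(\delta a)-\sum_b\lambda_b(a)f(\delta b)|\lesssim A\delta^k$.*
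2. *Suppose $f$ has $k$ variables. Up to an error $\lesssim A\delta^k$, the value $f(\delta a)$ is a signed sum of the values obtained by setting a non-empty set of entries of $a$ to zero.*

*Proof.* These are the usual bounds for the Lagrange remainder and for a mixed difference of order $k$. ∎

Next, we need to move points along a prescribed polynomial field. In this lemma the parameters of the gates may be real. They will be rounded later.

**Lemma 3.2 (Frames).** *Let $Y$ be a small polynomial vector field of degree at most $q+1$ that does not involve $x_j$. There is a word of $O(1)$ gates, none involving $x_j$, whose composition $\varphi_Y$ depends smoothly on $Y$ and satisfies*
$$\varphi_Y=\mathrm{id}+Y+O(|Y|^2)$$
*on bounded sets, together with its derivatives.*

*Proof.* It suffices to show that such fields are spanned by linear conjugates of generators of shears and overshears. We then compose the corresponding flows.

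Consider $x^ax_i^d\partial_i$, where $x^a$ does not contain $x_i$. For $d\le1$ it is a generator. For $d\ge2$, take a coordinate $p\ne i,j$ absent from $x^a$. The pullback of the generator $x^ax_p^{d-1}x_i\partial_i$ by $S_{pi}^s$ is
$$x^a(x_p+sx_i)^{d-1}x_i(\partial_i-s\partial_p).$$
Its coefficient of $s^{d-1}$ is a linear combination of its values at $d+1$ fixed dyadic numbers $s$. This coefficient is $x^ax_i^d\partial_i-(d-1)x^ax_i^{d-1}x_p\partial_p$, whose second term is a generator. ∎

A system has no external ruler with which to measure a gate. It can only check relations between gates. The next lemma says that this is enough: errors that preserve the relations come from a change of coordinates.

Let $K_0=[-\rho,\rho]^m$. Let $\Gamma$ consist of the following gates and their inverses:
$$\mathrm{id},\quad J_i,\quad D_i,\quad L_i,\quad S_{ij}^1,\quad S_{ij}^\rho,\quad Q_{ijl}^1,\quad N_{ij}^1,\quad T_i^s\ \ (s\text{ a power of }2,\ \beta\le s\le\rho).$$

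**Lemma 3.3 (Rigidity).** *Let $V(\gamma)$, for $\gamma\in\Gamma$, be polynomial fields of degree less than $k$ and of size $\lesssim1$ on $K_0$. Let $\eta\ge\delta^k$. Suppose that, for every relation $\gamma_d\circ\dots\circ\gamma_1=\mathrm{id}$ with $d\le5$ involving at most four coordinates,*
$$\Big|\sum_j(\gamma_{j-1}\circ\dots\circ\gamma_1)^*V(\gamma_j)\Big|\le\eta\quad\text{on }K_0.$$
*Then some polynomial field $h$ of degree at most $k$ satisfies $|V(\gamma)-(h-\gamma^*h)|\lesssim\eta$ on $K_0$ for all $\gamma\in\Gamma$.*

*Proof.* Write $\simeq$ for equality up to an error $\lesssim\eta$, and use $x/\rho$ as the variable. On every cube of radius $O(\rho)$, each field below is within $\lesssim\delta^k$ of a polynomial of bounded degree. For fields transformed by $N$, this follows by expanding the exponential. So estimates on such cubes and estimates on coefficients are equivalent.

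Subtracting $h-\gamma^*h$ from every $V(\gamma)$ preserves the hypothesis. We use this freedom to reach $V\simeq0$. The relation $\gamma^{-1}\gamma=\mathrm{id}$ takes care of inverses.

Put $T_l=T_l^\rho$ and $\Delta_l=T_l^*-1$. Since translations commute, $\Delta_iV(T_l)\simeq\Delta_lV(T_i)$. Polynomials satisfying these equations exactly are the differences of one polynomial of degree at most $k$, by summation in one variable at a time. By finite-dimensional linear algebra, the same holds approximately. We may therefore assume $V(T_l)\simeq0$ for all $l$.

We use the following observation repeatedly. If $\gamma\circ T_l=\omega\circ\gamma$, where $\omega$ is a product of at most two gates already treated, then $\Delta_lV(\gamma)\simeq0$. So $V(\gamma)$ is approximately independent of $x_l$.

- The observation makes $V(J_i)$ constant. The relation $J_i^2=\mathrm{id}$ makes it parallel to $\partial_i$. One constant field $h$ removes all the $V(J_i)$ and does not affect the translations.
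- The observation makes $V(T_i^s)$ constant. Since $2V(T_i^{s/2})\simeq V(T_i^s)$, all of these are $\simeq0$.
- The observation makes $V(D_i)$ and $V(L_i)$ constant. For $L_i$ we use $L_iT_i=T_iT_i^{\rho^2}L_i$. Both gates commute with every flip, so the constants are $\simeq0$.
- Take $\gamma=S_{ij}^1$ or $S_{ij}^\rho$, and then $\gamma=Q_{ijl}^1$. The relations $S_{ij}^sT_j=T_jT_i^{s\rho}S_{ij}^s$ and $Q^1_{ijl}T_j=T_jS_{il}^\rho Q^1_{ijl}$ show that the observation applies, so $V(\gamma)$ is constant. The relation $(J_i\gamma)^2=\mathrm{id}$ removes its components other than $i$. Then $(J_j\gamma)^2=\mathrm{id}$ removes the last one.

Finally, let $N=N_{ij}^1$. We have $NT_j=L_iT_jN$, so $V(N)$ depends only on $x_i$. As $N$ commutes with $D_l$ for $l\ne j$, we get $V(N)\simeq bx_i\partial_i+b'\partial_j$. The relation $ND_j=D_jN^2$ gives
$$D_j^*V(N)\simeq V(N)+N^*V(N).$$
The $j$-th component gives $b'\partial_j\simeq0$, and the $i$-th then gives $bx_i\partial_i\simeq0$. ∎

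## 4 Cancelling the errors of a program

Let $\mathcal O=\{1,\dots,2k+20\}$. We assume that a small program has no loop edges, and that each vertex has at most four incident edges, numbered by *ports*. We also assume that each vertex $u$ has a *colour* $o(u)\in\mathcal O$, such that the two ends of an edge have different colours, neither involved in its gate. Inserting identity edges and colouring greedily achieves this.

The *type* of an edge consists of its gate and box, and the colours and ports at its ends. There are $O(1)$ types.

**Proposition 4.1.** *For large $n$, every small program $M$ can be turned into a large program $\widehat M$ such that every realisation of $\widehat M$ of small enough size $\varepsilon$ simulates a realisation of $M$ of size $\alpha^{q/2}\varepsilon$.*

*The construction replaces each vertex and each edge by a graph of size $\lesssim1$. The graph replacing an edge depends only on its type.*

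### 4.1 The construction

Fix an edge $e:u\to u'$ of $M$.

**Routers and arrows.** For each $o\in\mathcal O$, there are three vertices $(u,o)$, $(u',o)$ and $(e,o)$, called the *routers of $e$*. Each reads $x_o$, with slabs of half-width $\delta/4$ centred at points $\delta a$. The integer $a$ is an *address*, and $0\le a\le A$ for some $A\lesssim1$. There is also a *return vertex* $\infty_e$.

An *arrow* out of a router consists of $k$ edges with consecutive positive addresses. They lead to a common vertex, followed by one edge with a gate. We include:

- an arrow with gate $\gamma$ from any router of $e$ to any other, for every $\gamma\in\Gamma$, provided that the two routers read different coordinates, neither involved in $\gamma$;
- an *exit* arrow, with the identity gate, from every router of $e$ to $\infty_e$. The exit of $(e,o)$ has addresses $1,\dots,k$.

The routers $(u,o)$, and the arrows between them, are shared by all edges incident to $u$. Their other arrows use a separate block of addresses for each port.

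The address $0$ has two uses. For odd $o$, it leads from $(e,o)$ to $(e,o+1)$. From $(u,o(u))$, it starts the *main path* of $e$, which ends at $(u',o(u'))$. We regard these as arrows with a single address.

**The main path.** If $e$ is not a test edge, the main path applies $A_e=g_e$ and then a *routine*, described below, whose effect is the identity.

If $e$ is a test edge, the main path first reads $x_p$, with slabs of half-width $\beta/2$ around $\pm\beta$. It then applies $A_e:x_p\leftarrow(x_p\mp\beta)/\beta$, the routine, and $A_e^{-1}$.

All main paths arriving at $u'$ finish with one common identity edge. We write $z=A_e(x)$ for the argument of the routine.

Choose a set $\Phi$ of $q+3$ coordinates, called *flags*. They lie outside $\mathcal O\cup\{m-2,m-1,m\}$ and are not involved in $g_e$. A *site* is a point $\delta a$, with $a\in\{0,\dots,A\}^{\mathcal O}\times\{0,\dots,k\}^\Phi$ and all other entries zero.

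**Circuits and probes.** A *circuit* is a path of at most six arrows from a router of $e$ to $\infty_e$, together with a site, such that:

1. its routers read distinct coordinates, none involved in the gates of its arrows;
2. the entries of the site at these coordinates are addresses of its arrows;
3. its gates compose to the identity;
4. if it contains a main path, it consists of an arrow with gate $g_e^{-1}$, the main path of $e$ and an exit, and all flags of its site are non-zero.

A *probe with entry $o$* is a circuit preceded by two arrows: the arrow from $(e,o)$ to $(e,o+1)$, and an identity arrow from there to the first router of the circuit. We require that the circuit read neither $x_o$ nor $x_{o+1}$, and that the site select these two arrows.

Circuits and probes are run at points of $\delta a+2K$, where $2K$ is a box $K$ dilated about its centre. If $e$ is not a test edge, we take $K=K_0$. If it is, we use both $K_0$ and the thin box $K_1=A_e^{-1}(K_0)$, and only $K_1$ for paths containing the main path. In each box $K$, fix a dyadic grid with $k$ values per coordinate, independent of $n$ after rescaling $K$.

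**The routine.** The routine is a sequence of $\lesssim1$ *calls*. It has one group of four calls for every choice of:

- a probe, with entry $o$ and site $\delta a$;
- a box $K$ for this probe, and a grid point $s\in K$;
- a flag $j$, and a coordinate $l\notin\{o,j\}$.

Let $\Pi$ exchange the coordinates $j$ and $o$. Let $\Delta$ divide every coordinate except $j$ by $G$. The $i$-th call of the routine uses the affine map
$$\sigma(z)=\delta a+s+\Pi\Delta\Sigma z+\frac{i\delta}{G}\,\partial_m.$$
Here $\Sigma$ is a diagonal sign matrix with $\Sigma_{jj}=1$. In the four calls of a group, its sign at $l$ and its common sign at the remaining coordinates are
$$(+,+),\quad(+,-),\quad(-,+),\quad(-,-).$$

The group also has a polynomial field $Y$ of degree at most $q+1$, not involving $z_j$, with $|Y|\le\alpha^{-3}$. It will be chosen in Section 4.3. The first two calls use the frame $\varphi=\varphi_{Y/G}$, and the last two use $\varphi=\mathrm{id}$.

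A call applies $\varphi$, then $\sigma$, and goes to $(e,o)$. The vertex $\infty_e$ reads $x_m$, with slabs of half-width $\delta/(4G)$ centred at the numbers $s_m+i\delta/G$. Its $i$-th edge is followed by $\sigma^{-1}$, by $\varphi^{-1}$, and by the next call. Each of these maps is a word of $\lesssim1$ gates. A transposition is obtained from three shears and a flip.

The routine works in two modes.

- *Passive mode:* $z$ is within $O(\rho)$ of a site whose flags are all non-zero. Every call reaches $(e,o)$ with $x_o$ close to one of $\delta,\dots,k\delta$, and exits at once.
- *Active mode:* $|z|\le3\alpha$. Every call reaches $(e,o)$ at a point of $\delta a+2K$ and follows its probe.

In both modes $z_m=O(\rho)$, so $\infty_e$ selects the correct continuation, and each call acts as the identity. A probe uses the main path only in passive mode, so the recursion has depth two. All these orbits stay in the interiors of their boxes.

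### 4.2 What the probes measure

First-order errors are linear in $E$, so we normalise the size of $E$ to be at most $1$. A quantity is *negligible* if it is $\lesssim\alpha^{-c}\delta^k=\alpha^{2q-c}$.

The errors of arrows, circuits and probes satisfy two estimates, whatever the frames.

- **(R1)** Derivatives of order at most $k$ in the coordinates of $\mathcal O\cup\Phi$ that the path does not read are $\lesssim\alpha^{-c}$. Among these coordinates, the passive main path reads only $o(u)$ and the flags.
- **(R2)** After rescaling $K$ to the unit cube, derivatives of order $d\le k$ are $\lesssim\alpha^{-c}\delta^d$. Hence the error is a polynomial of degree less than $k$, up to a negligible term.

For an arrow other than the main path, the factor $\alpha^{-c}$ can be omitted.

To check these estimates, note that all inverse Jacobians are $\lesssim G/\beta$, and that frames differ from the identity by $O(\alpha^5)$ together with their derivatives. A derivative of $E$ costs a factor $1$, except in the coordinate being read. There it costs $4/\delta$ at a router. It costs $4G/\delta$ at $\infty_e$, whose argument has been divided by $G$. It costs $2/\beta$ at a test, where $K_1$ has half-width $\beta\rho$.

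Consider a circuit or probe $\pi$ with site $\delta a$, whose first router reads $x_o$. Write $a^b$ for $a$ with its $o$-th entry replaced by $b$, and $\mathrm{exit}_b$ for the exit of this router at address $b$. Define the *defect*
$$W_\pi(x)=Z_\pi(\delta a+x)-\sum_b\lambda_b(a_o)\,Z_{\mathrm{exit}_b}(\delta a^b+x),\qquad x\in2K.\tag{1}$$

Let $\mathcal S$ be the vector of *samples*: the numbers $W_{\pi,l}(s)$, where $\pi$ is a probe, $s$ is a grid point, and the component $l$ differs from the entry of $\pi$. We write $U\approx U'$ if
$$\sup|U-U'|\lesssim|\mathcal S|+\text{a negligible term}.$$

**Lemma 4.2.** *Every circuit and every probe satisfies $W_\pi\approx0$, in all components.*

*Proof.* Let $\tau\pi$ be a probe, with prefix $\tau$ and circuit $\pi$. Let $x_{o'}$ be the coordinate read by the first router of $\pi$. Neither $\tau$ nor the exit of the entry router reads $x_{o'}$. So Lemma 3.1(1) gives
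$$W_{\tau\pi}=W_\pi+\sum_b\lambda_b(a_{o'})\,W_{\tau\,\mathrm{exit}_b}+\text{negligible}.\tag{2}$$
Each $\tau\,\mathrm{exit}_b$, at its modified site, is both a probe and a circuit.

Now fix a circuit $\pi$ and a component $l$. There are $k$ pairs $\{o,o+1\}\subset\mathcal O$, with $o$ odd, that avoid $l$ and the coordinates read by $\pi$. By (R1) and Lemma 3.1(2), it suffices to treat sites with $a_o=0$ for one of these pairs. By Lemma 3.1(1), we may also assume that $a_{o+1}$ is an address of the required identity arrow.

Then $\pi$ extends to a probe with entry $o\ne l$. By (2), the values of $W_{\pi,l}$ on the grid are combinations of samples, up to a negligible term. By (R2), $W_{\pi,l}\approx0$ on $2K$.

This proves the claim for circuits. The claim for probes follows from (2). ∎

We now remove the addresses by interpolation. For an arrow $f$ out of a router reading $x_o$, define its *virtual error*
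$$V(f)(x)=\sum_b\lambda_b(0)\,Z_{f,b}(x+\delta b\,\partial_o).$$
For the main path, interpolate over the flags instead:
$$V(e)(x)=\sum_{b\in\{1,\dots,k\}^\Phi}\Big(\prod_{j\in\Phi}\lambda_{b_j}(0)\Big)Z_{\mathrm{main}}(x+\delta b).$$
Only the passive mode occurs in this sum.

**Lemma 4.3.** *There are polynomial fields $h_u$ of degree at most $k$, one for each vertex of $M$, linear in $E$ and of size $\lesssim1$ on $K_0$, such that every edge $e:u\to u'$ satisfies*
$$V(e)\approx h_u-g_e^*h_{u'}\quad\text{on }A_e^{-1}(K_0).$$

*Proof.* Let $\kappa_r$ be the virtual error of the exit of a router $r$. For an arrow $f:r\to r'$ with gate $\gamma$, put
$$V'(f)=V(f)-\kappa_r+\gamma^*\kappa_{r'}.$$

Take a circuit made of arrows $f_1,\dots,f_d$ with gates $\gamma_j$, followed by an exit. Average (1) over the addresses of its arrows with the weights $\lambda_b(0)$, and over the flags if it contains the main path. Keep the other entries of the site equal to zero.

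The gates commute with these shifts. By (R1), interpolation removes from each arrow the shifts that it does not read. Moreover, $\lambda_b(a_o)$ is a polynomial of degree less than $k$ in $a_o$, so it averages to $\lambda_b(0)$. Lemma 4.2 therefore gives
$$\sum_j(\gamma_{j-1}\circ\dots\circ\gamma_1)^*V'(f_j)\approx0.\tag{3}$$

First consider arrows with positive addresses. For an identity arrow, (3) gives $V'\approx0$. Next take a $\gamma$-arrow $f$ and a $\gamma^{-1}$-arrow $f'$ whose four routers read distinct coordinates. Joining them by an identity arrow gives $V'(f)\approx-\gamma^*V'(f')$. Any two $\gamma$-arrows can be compared with a common $f'$. Thus $V'(f)$ depends, up to $\approx$, only on $\gamma$.

Every relation in Lemma 3.3 is carried by a circuit. Apply that lemma to Taylor polynomials, and let $h$ be the resulting field. With $\tilde h_r=\kappa_r+h$, we obtain
$$V(f)\approx\tilde h_r-\gamma^*\tilde h_{r'}.\tag{4}$$
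Applying (3) to a circuit through the main path gives (4) for $V(e)$ as well.

It remains to make the fields at $u$ independent of $e$. Consider the linear map
$$(h_r)_r\longmapsto(h_r-\gamma^*h_{r'})_f$$
on polynomials of degree at most $k$. Here $r$ runs over the routers $(u,o)$, and $f$ over the arrows between them with gate $\mathrm{id}$, $T_i^\rho$ or $J_i$. This map is injective, because a field invariant under all these gates is zero. In the variable $x/\rho$, it does not depend on $n$.

Apply a fixed left inverse to the Taylor polynomials of the $V(f)$, and let $h_u$ be the component at $(u,o(u))$. This definition does not mention $e$, and (4) gives $h_u\approx\tilde h_{(u,o(u))}$. ∎

We will use these estimates in linear form.

**Corollary 4.4.** *Up to a negligible term, each $W_\pi$, and also $V(e)-h_u+g_e^*h_{u'}$, equals $\Lambda\mathcal S$, where $\Lambda$ is a linear map of norm $\lesssim1$ into polynomial fields of bounded degree on the relevant box. The maps $\Lambda$ do not depend on $E$ or on the frames.*

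*Proof.* The two preceding proofs use the error of the passive main path only through (R1) and (R2). Regard it as an independent unknown subject to these bounds. Together with $E$, it then ranges over the unit ball of a normed space that does not depend on the frames.

On this space, each polynomial coefficient $\ell$ under consideration satisfies $|\ell|\le A_1|\mathcal S|+A_2\|\cdot\|$, with $A_1\lesssim1$ and $A_2$ negligible. By the Hahn–Banach theorem, $\ell$ is the sum of a linear function of $\mathcal S$ of norm at most $A_1$ and a functional of norm at most $A_2$. ∎

For a sampled component of a probe, we take $\Lambda$ to be interpolation on its own grid.

### 4.3 Choosing the frames

**Lemma 4.5.** *The fields $Y$ can be chosen, depending only on $n$ and the type of $e$, so that in active mode*
$$|Z_{\mathrm{main}}-h_u+g_e^*h_{u'}|\lesssim\alpha^{q-c}\quad\text{on }B_e$$
*for every $E$ of size at most $1$.*

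*Proof.* We transport all fields to the variable $z=A_e(x)$, where $|z|\le3\alpha$.

*Comparison of the two modes.* Except between $(e,o)$ and $\infty_e$, both modes traverse the same edges with the same partial compositions. These edges contribute a function whose derivatives in the flags are $\lesssim\alpha^{-c}$. By Lemma 3.1, their contributions to $Z_{\mathrm{main}}$ and to $V(e)$ agree up to a negligible term.

Now consider the part of a call between $(e,o)$ and $\infty_e$. Since the frame does not involve $z_j$,
$$\sigma\varphi(z+\delta b\,\partial_j)=\sigma\varphi(z)+\delta b\,\partial_o.$$
Interpolation over flag $j$ thus produces exactly the sum subtracted in (1). Interpolation over the other flags introduces only a negligible error. Regarding $W_\pi$ as a function of the point $\delta a+x$, we get
$$Z_{\mathrm{main}}-V(e)=\sum_{\text{calls}}(\sigma\varphi)^*W_\pi+\text{negligible}.$$
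By Corollary 4.4,
$$Z_{\mathrm{main}}-h_u+g_e^*h_{u'}=U_Y(z)\,\mathcal S+\text{negligible}.\tag{5}$$
Here $Y$ stands for the family of all the fields, and $U_Y$ is a smooth matrix-valued function independent of $E$. Its derivatives of order $d\le q+1$ are $\lesssim\alpha^{-c}\rho^{-d}$. We will make its $q$-jet at $0$ vanish.

*The effect of one group.* For one call, the part of $\sigma^*W_\pi$ of order $G$ is
$$G\,\Sigma\Pi\,W_\pi(s+z_j\partial_o),$$
with its $j$-th component removed. The rest has $q$-jet $\lesssim(\beta\rho)^{-1}\rho^{-q}|\mathcal S|$.

By the choice of signs, the parts of order $G$ add up to $2G\,W_{\pi,l}(s+z_j\partial_o)\,\partial_l$ for the first two calls, and to its opposite for the last two. The frame fixes $z_j$, and
$$\varphi_{Y/G}^*\,\partial_l=\partial_l-G^{-1}\frac{\partial Y}{\partial z_l}+O(|Y|^2/G^2).$$
So these four parts contribute
$$-2\,W_{\pi,l}(s+z_j\partial_o)\,\frac{\partial Y}{\partial z_l}\tag{6}$$
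to leading order. Hence the $q$-jet of $U_Y$ is $U_0+\mathcal L(Y)+\mathcal R(Y)$, where $\mathcal L$ is the linear map given by the terms (6), $\mathcal R$ is continuous, and
$$|U_0|\lesssim(\beta\rho)^{-1}\rho^{-q},\qquad |\mathcal R(Y)|\lesssim\rho^{-q}\,\frac{|Y|^2+|Y|/(\beta\rho)}{G}.$$
Since $\rho^{-q}=\alpha^{-1/2}$, for large $n$ we have $|U_0|\le\alpha^{-2}$ and $|\mathcal R(Y)|\le1$.

*A right inverse of $\mathcal L$.* Suppose we want the jet $W_{\pi,l}(s)\,z^a\partial_i$, with $|a|\le q$. Among the $q+3$ flags, choose $j$ different from $i$ and $l$ and absent from $z^a$. In the corresponding group, take
$$Y=-\frac{z^az_l}{2(a_l+1)}\,\partial_i.$$
Then (6) is the desired jet, plus terms $z_j^dz^a\partial_i$ with $d\ge1$. Their coefficients are combinations of samples with weights $O(\rho^{-d})$. Eliminating them by increasing degree gives a right inverse $\mathcal L^+$ of norm $\lesssim\rho^{-q}$.

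*Conclusion.* The continuous map $\zeta\mapsto-U_0-\mathcal R(\mathcal L^+\zeta)$ preserves the ball of radius $2\alpha^{-2}$. On this ball, $|\mathcal L^+\zeta|\le\alpha^{-3}$. Brouwer's theorem gives a fixed point $\zeta$, and for $Y=\mathcal L^+\zeta$ the $q$-jet of $U_Y$ vanishes.

Round the gate parameters to multiples of $2^{-n^2}$. The effect on $U_Y$ is negligible. Taylor's formula now bounds $U_Y$ on $|z|\le3\alpha$ by $\lesssim\alpha^{-c}(\alpha/\rho)^{q+1}$, and (5) proves the lemma. ∎

*Proof of Proposition 4.1.* Take a realisation of size $\varepsilon$. The fields $h_u$ now have size $\lesssim\varepsilon$. Let $\eta_u=H(\cdot,0)$, where $H$ belongs to the common last edge of the main paths arriving at $u$. Put
$$\chi_u=\mathrm{id}-h_u,\qquad \Psi_u(x,w)=\big(\chi_u(x),\ \eta_u(\chi_u(x))+\alpha^qw\big).$$
For $e:u\to u'$, define $R'_e$ by applying $\Psi_u$, following the main path, and applying $\Psi_{u'}^{-1}$. This is well defined for small $\varepsilon$, and it is a simulation by construction. We estimate its errors $E'_e$ and $H'_e$.

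By Lemmas 2.4 and 4.5,
$$\sup|E'_e|\lesssim\alpha^{q-c}\varepsilon+O(\varepsilon^2).$$
This includes the effect of $\alpha^qw$ on the first edge. The subtraction of $\eta_{u'}$ cancels the last value of $H$ to first order, so $\sup|H'_e|=O(\varepsilon^2)$.

For derivatives of order $k$, no cancellation is needed. In the rescaled variables of $B_e\times\mathbb B$, each differentiation of a summand of the error, or of $h_u$, $h_{u'}$ or $H$, gains a factor $\lesssim\alpha/\rho$. This is the same count as for (R2). By Lemma 2.4, the $k$-th derivatives of $E'_e$ and $H'_e$ are
$$\lesssim\alpha^{-q-c}(\alpha/\rho)^k\varepsilon+O(\varepsilon^2).$$

On the unit ball of a normed space, the supremum and the $k$-th derivative control all intermediate derivatives, with a constant depending only on $k$. So $R'$ has size at most $\alpha^{q/2}\varepsilon$, provided that $q$ is large, then $n$ is large, then $\varepsilon$ is small. ∎

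## 5 A program that simulates itself

We store a stack in a coordinate $\xi$ as follows. Pushing $b\in\{-1,1\}$ is the map
$$\xi\leftarrow\xi/8+b/2.$$
The value of the coordinate when the stack is empty is its *bottom*. If the bottom lies in $[-3,3]$, a non-empty stack satisfies $1/8\le|\xi|\le7/8$, and its sign is the top symbol. Stacks have end markers, so an empty stack is never read.

Let $P_0$ be a large program of size $\lesssim1$, some of whose edges lead to an unspecified vertex. Section 6 takes for $P_0$ the program of the Turing machine. For a small program $M$ with a distinguished vertex $u_0$, let $P=P_0\cup\widehat M$, with these edges attached to $(u_0,o(u_0))$.

For a vertex $v$ of $P$, let $\iota_v(y)$ be obtained from $y$ by pushing end markers and the binary name of $v$ on coordinates $1$ and $2$, and then multiplying all coordinates by $\beta$. The names of the vertices of $P_0$ are fixed in advance.

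**Proposition 5.1.** *There is an absolute constant $C$ such that, for large $n$, one can choose $M$ so that every realisation of $M$ of small enough size $\varepsilon$ simulates a realisation of $P=P_0\cup\widehat M$ of size $\alpha^{-C}\varepsilon$. The simulation uses the maps $(y,w)\mapsto(\iota_v(y),w)$, at the vertex $u_0$.*

### 5.1 Gates and tests at a smaller scale

Use the variable $\xi=x/\beta$. A small program has the linear gates $J,D^{\pm1},S^{\pm1}$ and the unit translations in $\xi$. Its boxes have radius $1/\delta$. It can also perform two *compound steps*, and their inverses:

- $\xi_i\leftarrow\xi_i+\xi_j\xi_l$: multiply $\xi_i$ by $\beta$, apply $Q^1_{ijl}$, and divide $\xi_i$ by $\beta$;
- $\xi_i\leftarrow\xi_i\exp(\mu\xi_j)$: apply $N^1_{ij}$ exactly $1/\beta$ times.

Count these as single steps. Call a word *tame* if its length is $\lesssim1$ and, on the set where it is used, its partial compositions, their derivatives up to order $k+1$, and their inverse Jacobians are all $\lesssim1$.

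**Lemma 5.2.** *Let $f$ be an arithmetic formula of depth $O(\log n)$ in at most $q+1$ coordinates other than $\xi_i$, with constants $\pm1,\pm\frac12$. Suppose its subformulas are $O(1)$ and have derivatives $\lesssim1$. Then $\xi_i\leftarrow\xi_i+f$ is a tame word on points of size $\lesssim1$, and $\xi_i\leftarrow\xi_i\exp(\mu f)$ is a tame word on points of size $O(1)$.*

*Proof.* Take $i$ and two further coordinates absent from $f$. For distinct $a,b$ among them, write $X_{ab}(f)$ for $\xi_a\leftarrow\xi_a+f\xi_b$. This is available when $f$ is a leaf. A sum is obtained by composition. The map $X_{ab}(ff')$ is a commutator of $X_{ad}(f)$ and $X_{db}(f')$, where $d$ is the third coordinate.

The resulting word has length $4^{O(\log n)}$. Each prefix is a product of $O(\log n)$ maps $X$ of subformulas, so the word is tame.

The commutator of $X_{ib}(f)$ with the unit translation in $\xi_b$ is $\xi_i\leftarrow\xi_i+f$. The commutator of $\xi_b\leftarrow\xi_b+f$ with $\xi_i\leftarrow\xi_i\exp(\mu\xi_b)$ is the required overshear. ∎

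A dyadic number with $O(n^2)$ bits is a formula of depth $O(\log n)$. Hence every gate of a large program is *exactly* a tame word in $\xi$.

**Lemma 5.3.** *A small program of size $\lesssim1$ can branch on the sign of $\xi_i$, for $n^{-O(1)}\le|\xi_i|\le1$, leaving the point unchanged.*

*Proof.* Let $f$ be the $O(\log n)$-fold iterate of $y\mapsto(3y-y^3)/2$, applied to $\xi_i$. The fixed points $\pm1$ are superattracting. With enough iterations, $f-\operatorname{sign}\xi_i$ and its derivatives up to order $k+1$ are at most $2^{-n^2}$.

Choose $p\in\{m-2,m-1\}$ different from $i$. Multiply $\xi_p$ by $\alpha^2$, add $f$ to it by Lemma 5.2, take the test edge, and undo both operations. At the test we have $|\xi_p\mp1|\lesssim\alpha^2$. The derivatives of the point, in the rescaled variables of the test box, are $\lesssim1$. ∎

This also lets us read a vertex of a large program with $d\lesssim1$ slabs. Split the slabs at the midpoint of the largest gap between their centres. Translate this midpoint to $0$ and scale by a power of two, so that all slabs lie in $1/(8d)\le|\xi_i|\le1$. Branch on the sign, undo the scaling and the translation, and continue with the remaining slabs. The scaling factor never exceeds the inverse half-width of the slabs. Thus derivatives in the rescaled variables of a slab stay $\lesssim1$.

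### 5.2 The interpreter

*Proof of Proposition 5.1.* By Lemma 5.3, a small program can run a two-stack machine on coordinates $1$ and $2$. The simulated point $y$ occupies the two bottoms and the other coordinates.

To operate on a bottom, move its stack symbol by symbol onto another coordinate, passing through a third to preserve the order. Then exchange the two coordinates by linear gates. Afterwards, reverse these steps.

The program $M$ is an interpreter. At $u_0$ it holds the name of a vertex $v$ of $P$. It looks up the word or decision tree that Section 5.1 assigns to $v$, and executes it on $y$, one symbol at a time. It uses a binary counter for the $1/\beta$ repetitions of $N$. It then replaces the name by that of the next vertex and returns to $u_0$.

*The lookup is not circular.* Divide $M$ into a controller and a table for a bit string $\mathbf t$. The table is a chain of $|\mathbf t|$ blocks. The $i$-th block returns $\mathbf t_i$ if the index on the stack is zero. Otherwise it decrements the index and passes to the next block. We use only two kinds of block, including their colours and ports.

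The controller has size $\lesssim1$ and does not depend on $\mathbf t$. Let $\mathbf t$ describe:

- the graphs of the controller, of the two blocks and of $P_0$;
- the $O(1)$ replacement graphs of Proposition 4.1;
- the words and decision trees for the vertices of these replacement graphs and of $P_0$, for each combination of incident edge types.

None of these depends on $\mathbf t$, and $|\mathbf t|\lesssim1$. The graph of the table is determined by $\mathbf t$, because its $i$-th block is the block for $\mathbf t_i$.

Name a vertex of $\widehat M$ by a vertex or edge of $M$ and a local index. Names have $O(\log n)$ bits. The controller can then find any instruction of $P$, and the name of any successor, in time $\lesssim1$ and space $O(\log n)$.

*The size of the errors.* For an edge $e$ of $P$, all $y\in B_e$ follow the same path of $M$, inside the interiors of its boxes. Define $R'_e$ by following this path between $\iota_v$ and $\iota_{v'}^{-1}$. In the absence of errors, this is exactly $g_e$.

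The path has length $\lesssim1/\beta$. For large $n$, stack heights are at most $c\log(1/\beta)$, since the repetition counter dominates all other storage. From the rescaled variables of $B_e$ to those of any box on the path, all derivatives up to order $k+1$ are $\lesssim1$.

Each partial composition is a product of a bounded number of tame maps and diagonal scalings. The scalings come from the unit $\beta$, the stacks, the compound steps and the tests. So its inverse Jacobian, together with its derivatives, is $\lesssim\alpha^{-c}$.

Since $\beta\ge\alpha^2$, Lemma 2.4 bounds the size of $R'$ by $\alpha^{-C}\varepsilon$, with $C$ absolute. ∎

## 6 Proofs and applications

Fix $q\ge4C$, large enough for Section 4. This fixes $k$ and $m$. Combining Propositions 4.1 and 5.1 gives the following.

**Corollary 6.1.** *For large $n$, every realisation of $P$ of small enough size $\varepsilon$ simulates a realisation of $P$ of size $\alpha^{q/4}\varepsilon$.*

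*Proof of Theorem 1.1.* We prove the statement for realisations, with variables $w$ allowed.

*The program $P_0$.* Let $\mathcal T$ idle forever if it halts. Simulate it by a machine with two binary stacks and a step counter. Add an instruction *descend*, which has no effect on the computation. It is executed whenever $\mathcal T$ visits a new cell, and whenever its number of steps reaches a power of two.

For some constant $c_0$, before the $(j+1)$-th descent this machine executes at most $2^{c_0(|\omega|+j+1)}$ instructions, with stack heights at most $c_0(|\omega|+j+1)$.

The program $P_0$ runs this machine on coordinates $1$ and $2$. To pop, it reads the slabs of half-width $1/4$ around $\pm1/2$. To descend with next vertex $v$, it applies $\iota_v$ and goes to $(u_0,o(u_0))$.

To output $b$, it visits a vertex marked $b$ and then a vertex marked $\#$. The interpreter relays these marks. For this purpose, give it one special identity edge $e$ for each letter, and mark $\infty_e$ with that letter. It takes this edge once whenever it simulates a vertex with that mark. The simulation of Corollary 6.1 then changes the sequence of marks only by repeating letters.

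*The orbit.* Choose $n$ large, and such that $\theta=\alpha^{q/4}\le16^{-c_0}/2$. From a realisation $R^{(0)}$ of size $\varepsilon$, Corollary 6.1 gives realisations $R^{(j)}$ of size $\theta^j\varepsilon$, each simulating the next.

Start with $\omega$ on a stack, with all bottoms within $1/4$ of zero, and with any $w\in\mathbb B$. Unused coordinates count as empty stacks.

When $R^{(j)}$ descends from the point $y$, it reaches $(\iota_v(y),0)$ up to $O(\theta^j\varepsilon)$. The maps of the simulation are invertible there. So this state represents a state of $R^{(j+1)}$ at the vertex $v$, equal to $(y,0)$ up to $O(\theta^j\varepsilon)$. From then on $R^{(j)}$ simulates $R^{(j+1)}$, which continues the computation.

Exact pushes and pops leave the bottom of a stack unchanged. An error $\eta$ on a stack of height $H$ changes its bottom by $8^H\eta$. The total displacement of any bottom, over the entire computation, is therefore
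$$O\Big(\sum_{j\ge0}16^{c_0(|\omega|+j+1)}\,\theta^j\varepsilon\Big)=O\big(16^{c_0(|\omega|+1)}\varepsilon\big).$$
This is at most $1/4$ when $\varepsilon\le2^{-c_{\mathcal T}(|\omega|+1)}$ and $c_{\mathcal T}$ is large. By induction, all bottoms stay in $[-1/2,1/2]$, and every symbol is read correctly. The orbit of $R^{(0)}$ is thus defined forever, and its marks give the output of $\mathcal T$.

A step of $R^{(j+1)}$ takes at most a constant number $L$ of steps of $R^{(j)}$. Time $T$ and space $S$ require at most $S+\log_2T+O(1)$ descents. This gives the stated time bound.

*The map $F$.* Give the vertices $v$ of $P$ distinct positions $p_v\in(10\mathbb Z)^m$. Let the first three coordinates of $p_v$ be $10$ or $0$, according to whether $v$ is marked $0$, $1$ and $\#$, respectively. For each edge $e:v\to v'$, put
$$F(p_v+x)=p_{v'}+g_e(x),\qquad x\in B_e.$$
These boxes are compact and pairwise disjoint. Using computable cut-off functions, extend $F$ to a compactly supported smooth map of $\mathbb R^m$. Take $X$ large enough to contain the boxes and the image of $F$ in its interior.

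Every $\tilde F$ defines a realisation of size $O(\|\tilde F-F\|_{C^k})$. Let $x_\omega$ encode $\omega$ at the initial vertex, which we take unmarked, with zero bottoms. The hypothesis on $x$ places its bottoms within $1/4$ of zero. This proves the theorem. ∎

For a machine without input, the proof gives the following statement.

> **(∗)** There is $\varepsilon>0$, independent of the dimension of $w$, such that every map that is $\varepsilon$-close to $(x,w)\mapsto(F(x),0)$ in $C^k(X\times\mathbb B)$ prints the output of the machine, from every point $\varepsilon$-close to $(x_\omega,0)$.

Along these orbits, each of the first three coordinates is at most $1$ or at least $9$.

*Proof of Theorem 1.2.* Take a machine that outputs the sequence. Networks with one hidden $\tanh$ layer are dense in $C^k$ on compact sets [Hor91, Theorem 3]. So we can choose
$$F_1(x)=\mathbf B\tanh(\mathbf Ax+\mathbf b_0)$$
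with $\|F_1-F\|_{C^k(X)}<\varepsilon/2$. By adding neurons with zero output weights, we may assume that $\mathbf A$ is injective.

The pre-activations of a recurrent network evolve by $\mathbf u\mapsto\mathbf W\tanh(\mathbf u)+\mathbf b$. Write
$$\mathbf u=\mathbf b_0+\mathbf Ax+\nu w,$$
with $w$ orthogonal to the image of $\mathbf A$ and $\nu>0$. For $(\mathbf W,\mathbf b)=(\mathbf A\mathbf B,\mathbf b_0)$, the evolution is
$$(x,w)\longmapsto\big(\mathbf B\tanh(\mathbf Ax+\mathbf b_0+\nu w),\ 0\big).$$
For small $\nu$, this is strictly within $\varepsilon$ of $(F(x),0)$ in $C^k$. Fix such a $\nu$. The same then holds for all $(\mathbf W,\mathbf b)$ in a neighbourhood.

Apply (∗), with $\mathbf h_0$ near $\tanh(\mathbf Ax_\omega+\mathbf b_0)$. If the neighbourhood is small, $\mathbf B\mathbf h_t$ is within $1$ of $x_{t+1}$. The first three rows of $\mathbf B$ give the readout $\mathbf C$. ∎

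*Proof of Theorem 1.3.* Use variables $x,y\in\mathbb R^m$ and a point of the plane with polar coordinates $(2+r,\vartheta)$. Let $\psi_1,\psi_2$ be non-zero, non-negative smooth functions on the circle, supported in $(0,\pi)$ and $(\pi,2\pi)$ respectively. Consider
$$\dot\vartheta=1,\qquad\dot r=-\lambda r,\qquad\dot y=\lambda\psi_1(\vartheta)(F(x)-y),\qquad\dot x=\lambda\psi_2(\vartheta)(y-x).$$

Put $w=(y-x,r)$. As $\lambda\to\infty$, the return map to $\vartheta=0$ converges in $C^k(X\times\mathbb B)$ to $(x,w)\mapsto(F(x),0)$. Fix a large $\lambda$.

The return map depends continuously on the vector field in the $C^k$ topology, and the trajectories between returns stay in a fixed compact region. So (∗) applies to all nearby vector fields. Polynomial fields are dense in $C^k$ on this region. ∎

*Proof of Corollary 1.4.* Apply Theorem 1.1 to a machine that outputs $1$ if a universal machine halts on $\omega$, and outputs nothing otherwise. The map $F$ and its derivatives are computable. Given $\omega$, we can therefore compute a rational polynomial map within half the tolerance of $F$ in $C^k$, for instance a Bernstein approximation with rounded coefficients.

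Take the other half of the tolerance as $\varepsilon$. The promise holds, and the orbit of $x_\omega$ enters $\{x_2>5\}$ exactly when the universal machine halts on $\omega$. ∎
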